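\documentclass[12pt, reqno]{amsart}
\usepackage{amsfonts,amssymb,amsthm,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\begin{document}
\title[A short proof of the min-max genus bounds]{A short proof of the genus bounds for min-max minimal surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Ketover's theorem that a Simon-Smith min-max sequence becomes, after neck-pinches, a cover of its limit with the expected multiplicities. A count of connected components takes the place of the overlapping replacements and the total curvature estimate in the original proof.
\end{abstract}
\maketitle

\section{Introduction}
Let $M$ be a closed oriented Riemannian $3$-manifold and $H\subset M$ a Heegaard surface of genus $g$. Pushing $H$ into the two handlebodies that it bounds gives a sweepout $\{H_t\}_{t\in[0,1]}$ of $M$ by copies of $H$, which shrink to graphs at $t=0$ and $t=1$. Let $\Lambda_H$ consist of the families $\{\phi_t(H_t)\}$, where $\phi_t\in\mathrm{Diff}_0(M)$ depends smoothly on $t$. Writing $|\cdot|$ for area, the width is
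\[
W(M,\Lambda_H)=\inf_{\{\Sigma_t\}\in\Lambda_H}\ \sup_{t}|\Sigma_t|.
\]
Take sweepouts whose largest areas tend to the width, and pick a slice from each. If the areas of these slices also tend to the width, they form a \emph{min-max sequence}. Building on work of Almgren and Pitts \cite{p}, Simon and Smith showed that such sequences produce minimal surfaces.

\begin{thm}[Simon-Smith \cite{ss}, \cite{cd}]\label{SimonSmith}
There is a min-max sequence $\Sigma_j$ of surfaces isotopic to $H$ which is almost minimizing (Definition \ref{amdef}) and has varifold limit $\sum_{i=1}^k n_i\Gamma_i$. Here the $n_i$ are positive integers and the $\Gamma_i$ are disjoint, closed, connected, smoothly embedded minimal surfaces.
\end{thm}

Varifold convergence alone does not relate the topology of $\Sigma_j$ to that of the limit. For sequences that minimize area in an isotopy class, Meeks-Simon-Yau \cite{msy} showed that the two are related by \emph{neck-pinches}. A neck-pinch replaces an annulus in a surface by two disks which, together with the annulus, bound a ball. Pitts-Rubinstein \cite{pr} announced the corresponding statement for min-max sequences, and Ketover \cite{k} proved it.

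To state his theorem, put $\Gamma=\bigcup_i\Gamma_i$ and let $T_\epsilon(\cdot)$ denote the open $\epsilon$-neighborhood. The model $n$-fold cover $S^\epsilon_n(\Gamma_i)$ is the union of the surfaces $\partial T_{\epsilon/a}(\Gamma_i)$ for $a=1,\dots,\lfloor n/2\rfloor$, together with $\Gamma_i$ itself if $n$ is odd. We write $g(\cdot)$ for genus. It is summed over components, and for a non-orientable surface it counts cross-caps.

\begin{thm}[Ketover \cite{k}]\label{main}
Let $\Sigma_j\to\sum_{i=1}^k n_i\Gamma_i$ be the sequence of Theorem \ref{SimonSmith}, or any other almost minimizing sequence of orientable surfaces of genus at most $g$. There is $\epsilon_1>0$ with the following property. If $0<\epsilon<\epsilon_1$ and $j$ is sufficiently large, then finitely many neck-pinches within $T_\epsilon(\Gamma)$ and deletions of components turn $\Sigma_j$ into a surface $\tilde\Sigma_j$ such that
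\begin{enumerate}
\item $\tilde\Sigma_j\subset T_\epsilon(\Gamma)$;
\item $\tilde\Sigma_j$ is isotopic to $\bigcup_{i=1}^k S^\epsilon_{n_i}(\Gamma_i)$.
\end{enumerate}
If $O$ and $N$ index the orientable and the non-orientable $\Gamma_i$, then $n_i$ is even for $i\in N$, and
\begin{equation}\label{genus}
\sum_{i\in O}n_i\,g(\Gamma_i)+\frac12\sum_{i\in N}n_i\,(g(\Gamma_i)-1)\le g.
\end{equation}
\end{thm}

\begin{rmk}
This is Theorem 1.2 of \cite{k}, in the generality of Remark 1.3 there. We do not need to pass to a subsequence.
\end{rmk}

Our proof runs as follows. A replacement in one small ball separates $\Sigma_j$ into $n_i$ layers over a disk in $\Gamma_i$. We follow these layers along many parallel strips. By the first variation formula, a component that has definite area at one end of a strip also has definite area at the other end. So if two layers merged over every strip, the surface would contain the complete bipartite graph $K_{3,4g+3}$, which Euler's formula forbids. Over some strip, therefore, all $n_i$ layers stay apart. The rest is elementary topology.

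Besides textbook facts we use three results: the regularity theorem of Simon-Smith, the boundary regularity of replacements in a ball due to De Lellis-Pellandini \cite{dp}, and Schoen's curvature estimate \cite{s}. All three precede \cite{k} and are used there as well. No result of \cite{k} is used.

Section \ref{liftingsection} reviews earlier lifting lemmas and states ours. Section \ref{regularity} records the three results just mentioned and two consequences. We prove the lifting lemma in Section \ref{liftingproof} and deduce Theorem \ref{main} in Section \ref{last}.

\section{Genus Bounds and Lifting Lemma}\label{liftingsection}
The obstacle to any genus bound is folding, as in the following well-known example (see \cite{dp} and \cite{k}).

\begin{example}\label{fold}
In $\mathbb{R}^3/\mathbb{Z}^3$ the boundary of the box $[\delta,1-\delta]^2\times[-\delta,\delta]$ is a sphere. As $\delta\to0$ it converges to a flat torus with multiplicity two. The two layers turn back on either side of a thin slit instead of crossing it.
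\end{example}

Simon's lifting lemma (\cite{ss}, and Proposition 2.1 of \cite{dp}) excludes this example. It says that some multiple of each simple closed curve on $\Gamma_i$ is homotopic, near $\Gamma_i$, to a curve on $\Sigma_j$. It is proved by following large components of $\Sigma_j$ from ball to ball, and it yields \eqref{genus} with each $n_i$ replaced by $1$.

To recover the multiplicities, Ketover lifts a curve on all $n_i$ layers at once. He covers it by a chain of overlapping balls, takes replacements in alternate balls, smooths the result, and takes replacements in the remaining balls. Folding could survive in the overlaps. He excludes it by an $L^2$ bound for the second fundamental form, derived from Ilmanen's local Gauss-Bonnet argument \cite{i}, followed by the compactness theorems of Choi-Schoen \cite{cs} and White \cite{w}. Curves that cross need a further construction. The recent anisotropic genus bound of De Rosa-Halavati-Wang \cite{dhw} also follows \cite{k}.

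We keep Ketover's idea of lifting curves to a modified sequence. In place of the steps just listed we return to Simon's idea of following components.

Fix $\epsilon_1$ so that $T_{2\epsilon_1}(\Gamma)$ is a tubular neighborhood of $\Gamma$. Let $0<\epsilon<\epsilon_1$, and let $p:T_\epsilon(\Gamma)\to\Gamma$ be the nearest point projection. A \emph{spine} of $\Gamma_i$ is a finite connected embedded graph, whose edges are smooth arcs, such that the complement of a regular neighborhood is a disk. For a sphere, a single point is a spine.

\begin{prop}[Lifting Lemma]\label{lifting}
Let $\Sigma_j$ be as in Theorem \ref{main}. For large $j$, isotopies and neck-pinches supported in $T_\epsilon(\Gamma)$, together with deletions of components, turn $\Sigma_j$ into a closed surface $S_j\subset T_\epsilon(\Gamma)$ with the following property. Each $\Gamma_i$ has a spine, depending on $j$, such that
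\begin{enumerate}
\item every vertex is a regular value of $p|_{S_j}$ with exactly $n_i$ preimages;
\item for every edge $e$, the surface $S_j$ meets $p^{-1}(e)$ transversally, in some circles and in $n_i$ arcs, and each arc joins the fibers over the two ends of $e$.
\end{enumerate}
\end{prop}

\section{Regularity Theory}\label{regularity}
\subsection{Preliminaries and notation}
Surfaces are smooth and embedded. Isotopies $\phi_t$, $0\le t\le1$, are ambient and start at the identity.

\begin{defn}\label{amdef}
An isotopy is \emph{$j$-admissible} for a surface $\Sigma$ if $|\phi_t(\Sigma)|\le|\Sigma|+\frac1{8j}$ for all $t$. The surface is \emph{$1/j$-almost minimizing} in an open set $U$ if every $j$-admissible isotopy supported in $U$ has $|\phi_1(\Sigma)|>|\Sigma|-\frac1j$.

A sequence of closed orientable surfaces $\Sigma_j$ is \emph{almost minimizing} if it converges to a stationary varifold and every $x\in M$ has a radius $r(x)>0$ with this property: for each annulus $B_t(x)\setminus\overline{B}_s(x)$ with $0<s<t<r(x)$, the surface $\Sigma_j$ is $1/j$-almost minimizing in that annulus for all large $j$.
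\end{defn}

Subsequences keep their original indices, so they are again almost minimizing.

\begin{thm}[Theorem 7.1 of \cite{cd}, Theorem 1.5 of \cite{dp}]\label{smooth}
The limit of an almost minimizing sequence is a closed embedded minimal surface with integer multiplicities.
\end{thm}

From now on $\Sigma_j$ is an almost minimizing sequence with limit $V=\sum n_i\Gamma_i$.

\subsection{Theory of replacements}
Let $B$ be a geodesic ball and $\Sigma$ a closed orientable surface transverse to $\partial B$. Fix $j$. Among the images of $\Sigma$ under $j$-admissible isotopies supported in $B$, choose a sequence $\Sigma^l$ whose areas tend to the infimum. If the infimum is $|\Sigma|$ we agree to take $\Sigma^l=\Sigma$. In either case $|\Sigma^l|\le|\Sigma|$ for large $l$.

\begin{thm}[Proposition 3.2 of \cite{dp}, Lemma 7.4 of \cite{cd}]\label{replacement}
There is $r_0>0$, depending only on $M$, such that if $B$ has radius less than $r_0$, then a subsequence of $\Sigma^l\cap\overline B$ converges as varifolds, with multiplicity one, to a compact embedded stable minimal surface $\Delta\subset\overline B$ with smooth boundary $\partial\Delta=\Sigma\cap\partial B$.
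\end{thm}

We call $\Delta$ a \emph{replacement} for $\Sigma$ in $B$. Decrease $r_0$ so that balls of radius at most $r_0$ are strictly convex, and so that those centered on $\Gamma$ meet $\Gamma$ in a disk transverse to their boundary. Such a ball contains no closed minimal surface. Thus every component of $\Delta$ has boundary. Being properly embedded in a ball, $\Delta$ is two-sided and orientable. Schoen's estimate \cite{s} for two-sided stable minimal surfaces bounds its second fundamental form:
\begin{equation}\label{schoen}
|A_\Delta|(x)\le C_B\operatorname{dist}(x,\partial B)^{-1}.
\end{equation}

The next two lemmas are essentially contained in Section 3 of \cite{dp}. We include their proofs.

\begin{lemma}\label{currents}
If $C$ is a union of components of $\Sigma\cap\overline B$, then some union of components of $\Delta$ has boundary $C\cap\partial B$. Moreover, a subsequence of $\Sigma^l\cap\overline B$ converges as currents to $\Delta$, suitably oriented.
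\end{lemma}
\begin{proof}
Orient $\Sigma$. The images of $C$ in $\Sigma^l$ have bounded area and fixed boundary, so they subconverge to an integral current supported in $\Delta$ with boundary $\partial C$. By the constancy theorem (4.1.31 in \cite{f}), this current has constant multiplicity on each component of $\Delta$. Now compare boundaries. Either the multiplicity is $\pm1$ and the whole boundary of the component lies in $C$, or it is $0$ and that boundary misses $C$. This proves the first claim. The case $C=\Sigma\cap\overline B$ gives the second.
\end{proof}

Call a ball $B$ \emph{good} if it is centered on $\Gamma$, its radius is less than $r_0$, and $\overline B$ lies in an open set in which $\Sigma_j$ is $1/j$-almost minimizing for all large $j$. Cover $\Gamma$ by finitely many balls $B_{r(x)}(x)$, and let $P$ be the set of their centers. Every point of $\Gamma\setminus P$ lies in one of the annuli of Definition \ref{amdef}, so all small balls about it are good.

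\begin{lemma}\label{samelimit}
Let $B$ be a good ball.
\begin{enumerate}
\item If $\Sigma_j'$ is the image of $\Sigma_j$ under a $j$-admissible isotopy supported in $B$, and $|\Sigma_j'|\le|\Sigma_j|$, then $\Sigma'_j$ is an almost minimizing sequence with limit $V$.
\item If all $\Sigma_j$ are transverse to $\partial B$, then their replacements $\Delta_j$ converge, as varifolds in $M$, to the restriction of $V$ to $B$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $U\supset\overline B$ be the open set in the definition of a good ball. Concatenating isotopies shows that $\Sigma_j'$ is $1/j$-almost minimizing in $U$ for large $j$. Since $\Sigma_j'=\Sigma_j$ outside $B$, the condition on annuli holds for $\Sigma_j'$ once the radii $r(x)$ are decreased.

Let $V'$ be a subsequential limit of $\Sigma_j'$. It is stationary in $U$. Otherwise the flow of some vector field supported in $U$ would lower the areas along this subsequence monotonically, by an amount independent of $j$. Also $V'=V$ outside $\overline B$. Hence $V'$ is stationary in $M$, and it is smooth by Theorem \ref{smooth}. No component of $V$ or $V'$ lies in $\overline B$, so unique continuation gives $V'=V$. This proves (1).

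For (2), apply (1) to terms $\Sigma'_j$ taken sufficiently far out in the minimizing sequences, and use that $V$ has no mass on $\partial B$.
\end{proof}

\section{Proof of Lifting Lemma: Proposition \ref{lifting}}\label{liftingproof}
\subsection{Strategy and outline}
Consider Example \ref{fold} over a strip that crosses a slit. Each component has area on only one side of the slit, and we will show that this is impossible for an almost minimizing sequence. One could connect the two sides by thin tubes, but doing so over many strips creates genus. The proof turns these two observations into five steps.

\smallskip\noindent\textbf{Step 1:} Limits of components have constant density.

\noindent\textbf{Step 2:} An isotopy in one ball produces $n_i$ separate layers over a disk in $\Gamma_i$.

\noindent\textbf{Step 3:} Neck-pinches bring the surface into $T_\epsilon(\Gamma)$, where components can be counted by their degree mod $2$.

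\noindent\textbf{Step 4:} Among many parallel strips, there is one over which the layers stay separate.

\noindent\textbf{Step 5:} We draw the spine through such strips.

\subsection{Step 1: Components have constant density}
The following is a sharper form of the continuation of leaves in Simon's argument (Section 4 of \cite{dp}).

\begin{lemma}\label{constancy}
Let $U\subset M$ be open with $\Gamma\cap U$ connected, and let $C_j$ be a union of components of $\Sigma_j\cap U$. Then a subsequence of $C_j$ converges, as varifolds in $U$, to a constant multiple of $\Gamma\cap U$.
\end{lemma}
\begin{proof}
Let $n$ be the multiplicity of $V$ on $\Gamma\cap U$. Pass to a subsequence along which $C_j$ converges. The limit is at most $V$ as a measure on the Grassmann bundle, so in $U$ it is $\Gamma$ weighted by a measurable function $0\le\theta\le n$. We will show that $\theta$ is constant along small circles.

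Let $B_R(x)$ be a good ball with closure in $U$. Write $\rho=\operatorname{dist}(x,\cdot)$, $B_r=B_r(x)$ and $\gamma_r=\Gamma\cap\partial B_r$. Let $u\in C^\infty(M)$ satisfy
\begin{equation}\label{meanzero}
|u|\le1,\qquad \int_{\gamma_r}u=0\quad\text{for all }r<R,
\end{equation}
and set
\[
L_j(r)=\int_{C_j\cap\partial B_r}(1+u)\,d\mathcal H^1+\mathcal H^1\big((\Sigma_j\setminus C_j)\cap\partial B_r\big)\ge0.
\]
For almost every $r<R$, all $\Sigma_j$ are transverse to $\partial B_r$. We claim that for such $r$,
\begin{equation}\label{flux}
\liminf_{j\to\infty}L_j(r)\ge n\,\mathcal H^1(\gamma_r).
\end{equation}

Work along a subsequence realizing the lower limit. By Lemma \ref{currents}, the replacement for $\Sigma_j$ in $B_r$ is a disjoint union of minimal surfaces $\Delta_j'$ and $\Delta_j''$, with boundaries $C_j\cap\partial B_r$ and $(\Sigma_j\setminus C_j)\cap\partial B_r$. By Lemma \ref{samelimit} their sum converges to $n(\Gamma\cap B_r)$. Each is stationary in $B_r$. By the constancy theorem for varifolds (41.1 in \cite{si}), they subconverge in $M$ to $\beta(\Gamma\cap B_r)$ and $(n-\beta)(\Gamma\cap B_r)$ for a constant $\beta$.

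Extend the outer unit conormal of $\Gamma\cap B_r$ to a vector field $Z$ on $M$ with $|Z|\le1$. The first variation formula gives
\begin{align*}
\int_{\partial\Delta_j'}(1+u)&\ge\int_{\Delta_j'}\operatorname{div}_{\Delta_j'}\big((1+u)Z\big)\\
&\longrightarrow\beta\int_{\Gamma\cap B_r}\operatorname{div}_\Gamma\big((1+u)Z\big)=\beta\int_{\gamma_r}(1+u)=\beta\,\mathcal H^1(\gamma_r).
\end{align*}
In the same way, using the field $Z$, we get $\liminf\mathcal H^1(\partial\Delta_j'')\ge(n-\beta)\mathcal H^1(\gamma_r)$. Adding the two proves \eqref{flux}.

On the other hand, the coarea formula and varifold convergence give
\[
\lim_{j\to\infty}\int_0^RL_j(r)\,dr=n\int_0^R\mathcal H^1(\gamma_r)\,dr+\int_{\Gamma\cap B_R}\theta\,u\,|\nabla^\Gamma\rho|.
\]
By \eqref{flux} and Fatou's lemma the last integral is nonnegative. The same holds for $-u$, so it vanishes.

Now let $\psi$ be a smooth function with compact support in $(\Gamma\cap B_R)\setminus\{x\}$. Its arclength derivative along the circles $\gamma_r$ has integral zero on each circle. A small multiple of this derivative therefore extends to a function $u$ satisfying \eqref{meanzero}, and we obtain
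\begin{equation}\label{radial}
\int_{\Gamma\cap B_R}\theta\,d\psi\wedge d\rho=0.
\end{equation}

Given $y\in(\Gamma\cap U)\setminus P$, choose two centers $x_1,x_2\in\Gamma$ close to $y$, in orthogonal directions from $y$. Each is the center of a good ball that contains $y$ and has closure in $U$. Their distance functions $(\rho_1,\rho_2)$ are coordinates on $\Gamma$ near $y$. In these coordinates \eqref{radial} says that both weak partial derivatives of $\theta$ vanish. So $\theta$ is locally constant on the connected set $(\Gamma\cap U)\setminus P$.
\end{proof}

\subsection{Step 2: Separating the layers over one disk}

\begin{lemma}\label{layers}
Fix $i$ and put $n=n_i$. There are a smoothly bounded open disk $D\subset\Gamma_i$, a ball $B$ with $\overline B\subset T_{\epsilon/2}(\Gamma_i)$, and isotopies supported in $B$ that carry $\Sigma_j$ to an almost minimizing sequence $\Sigma_j'\to V$ with the following property. For large $j$, at least $n$ components of $\Sigma_j'\cap p^{-1}(D)$ lie in $B$ and project properly to $D$ with odd degree.
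\end{lemma}
\begin{proof}
Choose a small good ball $B$ centered on $\Gamma_i$, with boundary transverse to all $\Sigma_j$. Inside it choose a cylinder $\overline D\times[-h,h]$ in normal coordinates over $\Gamma_i$. By Lemma \ref{samelimit} and \eqref{schoen}, for large $j$ the replacement $\Delta_j$ meets this cylinder in $n$ disjoint graphs over $\overline D$, of height less than $h$.

Fix such a $j$, and let $\Sigma^l$ be the minimizing sequence that defines $\Delta_j$. Choose smooth graphs $K_0<\dots<K_n$ over $\overline D$ in the cylinder which strictly interlace the $n$ graphs of $\Delta_j$.

We first arrange that $\Sigma^l$ misses the disks $K_a$. There is nothing to do if $\Sigma^l=\Sigma_j$ for all $l$, so assume that $\lim_l|\Sigma^l|<|\Sigma_j|$. We use radial projection from a well-chosen center, as in Federer-Fleming \cite{ff}. Surround the disks $K_a$ by disjoint smooth closed balls in $B\setminus\Delta_j$. Identify one of these balls, $Q$, with $\{|x|\le5\}\subset\mathbb R^3$ so that its disk lies in $\{|x|<1\}$. Below, constants may depend on $j$ but not on $l$.

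We have $|\Sigma^l\cap Q|\to0$, and $|x|^{-2}$ is locally integrable on $\mathbb R^3$. By Fubini's theorem there are points $y_l\notin\Sigma^l$ with $|y_l|<1$ and
\begin{equation}\label{center}
\int_{\Sigma^l\cap Q}|x-y_l|^{-2}\,d\mathcal H^2(x)\longrightarrow0.
\end{equation}
Fix a smooth function $\lambda$ on $[0,\infty)$ with $\lambda'>0$, $\lambda(0)=2$ and $\lambda(r)=r$ for $r\ge3$. Alter it, for $r<\min\{1,\operatorname{dist}(y_l,\Sigma^l)\}$ only, to a function $\lambda_l$ with $\lambda_l'>0$ and $\lambda_l(r)=r$ near $0$. The isotopy
\[
y_l+r\omega\ \longmapsto\ y_l+\big((1-t)r+t\lambda_l(r)\big)\,\omega,\qquad|\omega|=1,
\]
is supported in $Q$ and pushes $\Sigma^l$ off $\{|x|<1\}$. At $x\in\Sigma^l\cap Q$ its differential has norm at most $C/|x-y_l|$. By \eqref{center}, the area in $Q$ tends to zero as $l\to\infty$, uniformly in $t$.

Do this for each $K_a$. Since $\lim_l|\Sigma^l|<|\Sigma_j|$, appending these isotopies preserves $j$-admissibility for large $l$. We obtain a minimizing sequence, again called $\Sigma^l$, that has the same limit and misses every $K_a$.

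The part $\Sigma^l_a$ of $\Sigma^l$ lying over $D$ between $K_{a-1}$ and $K_a$ now projects properly to $D$. Its degree is $\int_{\Sigma^l_a}p^*\eta$, where $\eta$ is a $2$-form with compact support in $D$ and integral $1$. The area of $\Sigma^l$ near $K_{a-1}\cup K_a$ tends to zero, so by Lemma \ref{currents} this degree tends to $\pm1$ along a subsequence. Hence, for large $l$ in that subsequence, each of $\Sigma^l_1,\dots,\Sigma^l_n$ has a component of odd degree. Take $\Sigma_j'$ to be such a $\Sigma^l$ with $|\Sigma^l|\le|\Sigma_j|$, and apply Lemma \ref{samelimit}(1).
\end{proof}

Apply the lemma for $i=1,\dots,k$ in turn, and call the resulting sequence $\Sigma_j'$. It is almost minimizing, so Lemma \ref{constancy} applies to it.

\subsection{Step 3: Counting sheets}
We cut off the parts of $\Sigma'_j$ that are far from $\Gamma$, as in Proposition 2.3 of \cite{dp}. By the coarea formula there are $\sigma_j\in(\epsilon/2,3\epsilon/4)$ such that $\Sigma_j'$ meets $\partial T_{\sigma_j}(\Gamma)$ transversally, in circles of total length $\ell_j\to0$. For large $j$ these circles bound disks in $\partial T_{\sigma_j}(\Gamma)$ whose areas sum to at most $C\ell_j^2$. Any two of these small disks are nested or disjoint. Pinch necks along them, innermost first, and delete the components outside $T_{\sigma_j}(\Gamma)$.

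A neck-pinch preserves orientability and does not increase genus. We thus obtain closed orientable surfaces $S_j\subset T_\epsilon(\Gamma)$ of genus at most $g$ with
\begin{equation}\label{agree}
S_j\cap T_{\epsilon/2}(\Gamma)=\Sigma_j'\cap T_{\epsilon/2}(\Gamma),\qquad S_j\to V.
\end{equation}
These are the surfaces of Proposition \ref{lifting}, and it remains to find the spines. Fix $i$, put $n=n_i$, and let $D\subset\Gamma_i$ be the disk from Lemma \ref{layers}.

Let $\Omega\subset\Gamma_i$ be a connected open set with piecewise smooth boundary. Each component of $S_j\cap p^{-1}(\Omega)$ projects properly to $\Omega$, so it has a degree mod $2$. Call it a \emph{sheet over $\Omega$} if this degree is odd. A sheet need not be a graph, but it meets the fiber over every regular value in $\Omega$.

\begin{lemma}\label{count}
Fix $\Omega$. For large $j$, some regular value in $\Omega$ has at most $n$ preimages in $S_j$. In particular there are at most $n$ sheets over $\Omega$. If there are exactly $n$ for all large $j$, then the total area of the other components over $\Omega$ tends to zero.
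\end{lemma}
\begin{proof}
Let $J_j\ge0$ be the Jacobian of $p|_{S_j}$. Varifold convergence gives $\int_{S_j}|1-J_j|\to0$. With the area formula it also gives
\[
\int_\Omega\#\big(S_j\cap p^{-1}(y)\big)\,dy=\int_{S_j\cap p^{-1}(\Omega)}J_j\longrightarrow n|\Omega|.
\]
So the average number of preimages is eventually less than $n+1$, which proves the first claim. For the last claim, $n$ sheets already contribute at least $n|\Omega|$ to the integral of $J_j$.
\end{proof}

By Lemmas \ref{layers} and \ref{count}, for large $j$ there are exactly $n$ sheets over $D$. Label them $D^1,\dots,D^n$, suppressing $j$. If $E\subset D$ is a fixed disk or rectangle, then by parity each $D^a$ contains a sheet over $E$. For large $j$ it contains exactly one, by Lemma \ref{count}, and we call that sheet $E^a$. For fixed $E'$ and $E$ and large $j$, uniqueness gives
\begin{equation}\label{nested}
E'\subset E\subset D\quad\Longrightarrow\quad (E')^a\subset E^a.
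\end{equation}
Only finitely many sets $E$ will be used, and none depends on $j$.

\subsection{Step 4: The sheets stay separate over some strip}
Decompose $\Gamma_i$ into the disk $\overline D$, finitely many disjoint bands attached to $\overline D$, and one more disk. (A sphere has no bands.) Prolong the bands slightly into $D$ at both ends, keeping them embedded and disjoint. Put
\[
m=(4g+2)n^3+1.
\]
Identify the interior of one prolonged band with $(0,5)\times(0,m)$, so that its ends $(0,2)\times(0,m)$ and $(3,5)\times(0,m)$ lie in $D$. For $\alpha=1,\dots,m$ let $I_\alpha=(\alpha-1,\alpha)$, and define a strip and its two ends by
\[
\Omega_\alpha=(1,4)\times I_\alpha,\qquad \Omega_\alpha^-=(1,2)\times I_\alpha,\qquad\Omega_\alpha^+=(3,4)\times I_\alpha.
\]

\begin{lemma}\label{strip}
For all large $j$ there is an $\alpha$ such that $S_j$ has $n$ sheets over $\Omega_\alpha$.
\end{lemma}
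\begin{proof}
Suppose that along a subsequence there are fewer than $n$ sheets over every $\Omega_\alpha$. A component over $\Omega_\alpha$ that contains exactly one of the $n$ sheets over $\Omega_\alpha^-$ has odd degree. So these $n$ sheets cannot lie in distinct components. For each $\alpha$, choose a component $C_{j,\alpha}$ of $S_j\cap p^{-1}(\Omega_\alpha)$ that contains two of them.

Let $U=p^{-1}(\Omega_\alpha)\cap T_{\epsilon/2}(\Gamma)$. By \eqref{agree}, $C_{j,\alpha}\cap U$ is a union of components of $\Sigma_j'\cap U$. By Lemma \ref{constancy} it subconverges to a constant multiple of $\Omega_\alpha$. The constant is positive because $C_{j,\alpha}$ covers $\Omega_\alpha^-$. Therefore the area of $C_{j,\alpha}$ over $\Omega_\alpha^+$ stays bounded away from zero. By Lemma \ref{count}, $C_{j,\alpha}$ eventually contains a sheet over $\Omega_\alpha^+$.

Fix a large $j$ for which this holds for every $\alpha$, and write $C_\alpha=C_{j,\alpha}$. For each $\alpha$ we have labels $a\ne b$ and $c$ with
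\[
(\Omega_\alpha^-)^a\cup(\Omega_\alpha^-)^b\cup(\Omega_\alpha^+)^c\subset C_\alpha .
\]
By the choice of $m$, one triple $(a,b,c)$ occurs for $q=4g+3$ values of $\alpha$. Keep only these values, and define connected open subsets of $S_j$ by
\begin{align*}
X_1&=\big((0,1)\times(0,m)\big)^a,& Y_{1,\alpha}&=\big((0,2)\times I_\alpha\big)^a,\\
X_2&=\big((0,1)\times(0,m)\big)^b,& Y_{2,\alpha}&=\big((0,2)\times I_\alpha\big)^b,\\
X_3&=\big((4,5)\times(0,m)\big)^c,& Y_{3,\alpha}&=\big((3,5)\times I_\alpha\big)^c.
\end{align*}
Two sets are disjoint if their projections are disjoint, or if they lie in different sheets over $D$. So the $3+q$ sets $X_\nu$, $C_\alpha$ are pairwise disjoint, and the $3q$ sets $Y_{\nu,\alpha}$ are pairwise disjoint. For the same reason $Y_{\nu,\alpha}$ can meet only $X_\nu$ and $C_\alpha$ among the former sets. By \eqref{nested} it does meet both.

Triangulate $S_j$. In each $Y_{\nu,\alpha}$ choose a polygonal arc from $X_\nu$ to $C_\alpha$. In each $X_\nu$ and each $C_\alpha$ choose a polygonal tree containing the endpoints that lie there. Shorten each arc so that it joins its two trees and meets them only at its endpoints. Contracting the trees now gives an embedding of $K_{3,q}$ in $S_j$.

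This graph has $q+3$ vertices and $3q$ edges. Each boundary circle of its regular neighborhood runs along at least four edges, so there are at most $3q/2$ such circles. The neighborhood has genus at most $g$, and Euler's formula gives
\[
2-2g\le(q+3)-3q+\frac{3q}{2}.
\]
Thus $q\le4g+2$, a contradiction.
\end{proof}

\subsection{Step 5: Drawing the spine}
Let $j$ be large. In each band choose a strip $\Omega_\alpha$ as in Lemma \ref{strip}. Choose vertices $y^\pm\in\Omega_\alpha^\pm$ for each band, and one more vertex $y$ in a fixed small disk in $D$ that misses the bands. There are $n$ sheets over each of these sets. So by Lemma \ref{count} we can take all vertices to be regular values with exactly $n$ preimages.

Join $y^-$ to $y^+$ by the straight segment in $\Omega_\alpha$, and join all the $y^\pm$ to $y$ by arcs in $D$, so as to obtain the usual spine with one loop through each band. Perturb the edges, keeping the vertices fixed, to make them transverse to $p|_{S_j}$.

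For each edge $e$, the set $S_j\cap p^{-1}(e)$ is a compact $1$-manifold with $n$ boundary points over each end of $e$. The edge lies in an open set, either $D$ or a chosen strip, over which there are $n$ sheets. The $n$ points over an end of $e$ lie one in each of these sheets. Distinct sheets are distinct components, so no arc of $S_j\cap p^{-1}(e)$ joins two of these points. Every arc therefore runs from one end of $e$ to the other. This proves Proposition \ref{lifting}. \qed

\section{Proof of Theorem \ref{main}}\label{last}
We finish by cutting along the spine, an argument of Frohman-Hass \cite{fh} that is also the last step in \cite{k}. Fix a large $j$ and a component $\Gamma_i$. Let $n=n_i$ and $S=S_j\cap T_\epsilon(\Gamma_i)$, and let $G$ be the spine from Proposition \ref{lifting}. We will make $p:S\to\Gamma_i$ an $n$-fold covering by operations inside $T_\epsilon(\Gamma_i)$.

\smallskip\noindent\emph{Over the spine.} For an edge $e$, each circle of $S\cap p^{-1}(e)$ bounds a disk in the rectangle $p^{-1}(e)$, and this disk misses the $n$ arcs. Remove the circles by neck-pinches along these disks, innermost first. The $n$ arcs that remain are disjoint, cross the rectangle, and are graphical near their ends. An isotopy with compact support in the interior of the rectangle makes them graphs over $e$. Extend it to an ambient isotopy supported away from the other rectangles.

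When this has been done for all edges, $S$ is transverse to every fiber over $G$ and meets it $n$ times. Hence $p|_S$ is an $n$-fold covering over a thin closed regular neighborhood of $G$.

\smallskip\noindent\emph{Over the remaining disk.} The closure $F$ of the complement of this neighborhood is a disk. For some $h<\epsilon$, the part of $S$ over $F$ lies in $F\times(-h,h)$. So $S$ meets the boundary of the ball $F\times[-h,h]$ in $n$ disjoint graphs over $\partial F$, and it meets a thin collar of that boundary in $n$ annuli. Pinch these annuli along disks in the inner boundary sphere of the collar, innermost first, and delete everything inside that sphere.

What is left in the ball is $n$ disjoint disks spanning the $n$ curves. By Alexander's theorem, a system of disjoint properly embedded disks in a ball is determined by its boundary, up to isotopy fixing the boundary sphere. We can therefore move the disks to graphs over $F$. Now $p:S\to\Gamma_i$ is an $n$-fold covering.

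\smallskip\noindent\emph{Conclusion.} Locally, $S$ and $S^\epsilon_n(\Gamma_i)$ are the normal graphs of functions $u_1<\dots<u_n$ and $v_1<\dots<v_n$. Reversing the normal reverses both lists. So the graphs of $(1-t)u_a+tv_a$ define a global isotopy from $S$ to $S_n^\epsilon(\Gamma_i)$.

Carry this out for every $i$. Apart from the isotopy of the last paragraph, all isotopies used since we started from $\Sigma_j$ are supported in $T_\epsilon(\Gamma)$. If $f$ is a diffeomorphism supported there, then a neck-pinch of $f(\Sigma)$ within $T_\epsilon(\Gamma)$ pulls back to a neck-pinch of $\Sigma$ within $T_\epsilon(\Gamma)$, and deletions pull back to deletions. We may thus omit the isotopies and perform the pulled-back operations on $\Sigma_j$ itself. The result $\tilde\Sigma_j$ satisfies (1) and (2).

Finally, $\tilde\Sigma_j$ is orientable and has genus at most $g$. If $\Gamma_i$ is orientable, then $S^\epsilon_{n_i}(\Gamma_i)$ consists of $n_i$ copies of $\Gamma_i$. If $\Gamma_i$ is non-orientable, then it cannot be a component of the orientable surface $S^\epsilon_{n_i}(\Gamma_i)$, so $n_i$ is even. In that case $S^\epsilon_{n_i}(\Gamma_i)$ consists of $n_i/2$ copies of the orientation double cover of $\Gamma_i$, each of genus $g(\Gamma_i)-1$. Summing over $i$ gives \eqref{genus}. \qed

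\end{document}
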